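\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\uX}{\underline{X}}
\newcommand{\np}[1]{\|#1\|_{\Z_p}}
\newcommand{\nz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spn}{span}

\title{Signatures, torsion and the $\mathbb{Z}_p$-Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $\Z_p$-Thurston norm is the least complexity of a folded surface representing a mod $p$ homology class of a $3$-manifold. We give two general lower bounds for it, one from Casson--Gordon signatures and one from Reidemeister torsion. The signature bound is sharp for every odd prime $p$. It shows that the largest Euler characteristic of a non-empty reduced $\Z_p$-folded surface in $L(pn,1)$ is $2-n$, which Hobkirk proved for $p=3$ and conjectured in general. It also gives exact values on infinitely many hyperbolic manifolds. The torsion bound shows that in a closed orientable irreducible $3$-manifold the Thurston norm of an integral class equals the $\Z_p$-Thurston norm of its reduction for all large $p$, and that the triangle inequality can fail. Finally we show that every reduced $\Z_p$-folded surface occurs as the canonical surface of a one-vertex triangulation, which proves Hobkirk's second conjecture.
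\end{abstract}

\paragraph{MSC 2020 classification:} Primary 57K31; Secondary 57K30, 57Q10, 57Q15.

\paragraph{Keywords:} folded surfaces, Thurston norm, lens spaces, Casson--Gordon invariants, Reidemeister torsion, one-vertex triangulations.

\tableofcontents

\section{Introduction}

This paper supplies lower bounds for the $\Z_p$-Thurston norm and settles the two conjectures posed with its definition. Hobkirk~\cite{Hob26} introduced the norm in order to carry over to odd primes the method by which Jaco, Rubinstein and Tillmann~\cite{JRT09} found the triangulation complexity of $L(2n,1)$. Lower bounds are difficult because the singular locus of a folded surface may be any link in a given homology class. Hobkirk computed the norm of $L(3n,1)$ using surgeries particular to three sheets, and Hobkirk and Spreer~\cite{HS26} deduced that this manifold has complexity $3n-3$ for $n\geq2$.

Our main result, Theorem~\ref{thm:signature}, holds for every odd prime and every closed oriented $3$-manifold. It states that if $x\in H_2(M;\Z_p)$ is not the reduction of an integral class, then
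\[
\np{x}\ \geq\ \frac{p}{2(p-1)}\bigl(|\sigma|+1\bigr)-2\eta-2,
\]
where $\sigma$ and $\eta$ are the Casson--Gordon signature and nullity of the character dual to $x$. Equality occurs for every $p$. As a consequence, Theorem~\ref{thm:lens} proves \cite[Conjecture~4.22]{Hob26} on the lens spaces $L(pn,1)$ and identifies the extremal surfaces.

We draw on the following earlier work:
\begin{itemize}
\item Bredon and Wood~\cite{BW69} determined the non-orientable surfaces in lens spaces. This is the case $p=2$. Ni and Wu~\cite{NW15} and Levine, Ruberman and Strle~\cite{LRS15} later treated it with Heegaard Floer correction terms. The idea of pushing the surface into $M\times I$ and comparing invariants of the two ends comes from~\cite{LRS15}.
\item The signatures are those of Atiyah, Patodi and Singer~\cite{APS75} and Casson and Gordon~\cite{CG78}. Cha~\cite{Cha16} used such invariants to bound triangulation complexity.
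\item Turaev~\cite{Tur07} introduced folded surfaces in this setting. He bounded his function $\theta$, for which the singular locus is a single knot, by means of torsion. Ni and Wu~\cite{NW14} bounded it by correction terms, and Calegari and Gordon~\cite{CaG13} studied the knots for which it is small.
\item Twisted torsion bounds the Thurston norm~\cite{FK06} and detects it~\cite{FV15,FN15}. We combine these results with a standard rectification argument from additive number theory~\cite{BLR98}.
\end{itemize}

Section~\ref{sec:background} fixes notation and states the results we quote. In Section~\ref{sec:counting} we use twisted homology to bound the number of singular curves in terms of the Euler characteristic. In Section~\ref{sec:signature} we split the signature into a contribution from the homology of the folded surface and one lens space term for each twisted curve. Together these give Theorem~\ref{thm:signature}, which we apply to lens spaces and knot surgeries in Section~\ref{sec:lens}.

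Section~\ref{sec:large} concerns large primes. Theorem~\ref{thm:thurston} shows that the $\Z_p$-Thurston norms of an irreducible manifold determine its Thurston norm. Theorem~\ref{thm:quadratic} shows that on $L(pn,1)$ the norm of $k$ times the minimal class is $k(nk-2)$ once $p$ is large in terms of $n$ and $k$. In Section~\ref{sec:canonical} we realise every reduced folded surface in a one-vertex triangulation and deduce \cite[Conjecture~5.4]{Hob26}.

We do not determine the norm of every class of $L(pn,1)$ for every $p$, nor the norm on a general lens space, and we obtain no new values of triangulation complexity.

\subsection{AI declaration}

This paper, including its proofs, was produced by an AI model.

\section{Background}\label{sec:background}

Throughout, $p$ is an odd prime, $\Z_p=\Z/p\Z$ and $\zeta=e^{2\pi i/p}$. The $3$-manifold $M$ is closed, connected and oriented. For $x\in H_2(M;\Z_p)$ we write $\varphi\in H^1(M;\Z_p)$ for the Poincar\'e dual and $\beta x\in H_1(M;\Z)$ for the Bockstein. The class $x$ is the reduction of an integral class exactly when $\beta x=0$. The Thurston norm~\cite{Thu86} is written $\nz{\cdot}$.

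\subsection{Folded surfaces}\label{sec:folded}

The definitions here are those of~\cite{Hob26}. A \emph{$\Z_p$-folded surface} in $M$ is a subpolyhedron $X$ formed by attaching the boundary of a compact oriented surface to an oriented link $\Sing X$, by an orientation preserving covering of degree $p$. We call the components of the surface \emph{sheets} and those of the link \emph{singular curves}. The polyhedron $X$ represents a class $x\in H_2(M;\Z_p)$, and $\beta x=[\Sing X]$. Put $\chi_-(X)=\sum_F\max(0,-\chi(F))$, summed over the sheets. The \emph{$\Z_p$-Thurston norm} $\np{x}$ is the minimum of $\chi_-(X)$ over representatives of $x$.

A \emph{weighted} folded surface $X$ is a polyhedron $\uX$ of the same kind, with no condition on the degree, together with a positive integer $w_F$ for each sheet. We require that replacing each $F$ by $w_F$ parallel copies gives a $\Z_p$-folded surface $X^u$. Then
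\[
\chi(\uX)=\sum_F\chi(F),\qquad \chi(X^u)=\sum_F w_F\,\chi(F),\qquad -\chi(\uX)\leq\chi_-(X^u).
\]
We call $X$ \emph{reduced} if $M\setminus\uX$ is connected and every weight is less than $p/2$. The maximum of $\chi(X^u)$ over reduced representatives of $x$ is denoted $\chi_p(x)$.

Since $p$ is prime, a singular curve $K$ of a reduced surface has one of two types \cite[Lemma~3.8]{Hob26}. It is \emph{twisted} if a single boundary circle, belonging to a sheet of weight one, covers it $p$ times. It is \emph{straight} if $k_K$ boundary circles each cover it once and their weights sum to $p$. In that case $k_K\geq3$. A disc sheet attached to a straight curve is called \emph{removable}.

\begin{lem}[{\cite[Lemmas 4.16--4.19]{Hob26}}]\label{lem:quoted}
Let $x\in H_2(M;\Z_p)$.
\begin{enumerate}
\item There is a reduced representative $X$ of $x$ with no removable disc and with $\chi_-(X^u)=\np{x}$.
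\item The number $\chi_p(x)$ is finite, and a reduced surface attaining it has no removable disc.
\item If $H_2(M;\Z_p)\cong\Z_p$ then $\np{x}=\max(0,-\chi_p(x))$.
\end{enumerate}
\end{lem}

We write $N$ for a regular neighbourhood of $\uX$ and $W$ for the closure of $M\setminus N$. The manifold $N$ consists of a solid torus $V_K$ for each singular curve and a product $F\times I$ for each sheet, glued along the annuli $\partial F\times I$. The class $\varphi$ counts signed intersections with the sheets, with their weights, so it vanishes on $W$.

\subsection{Casson--Gordon invariants}\label{sec:CG}

A class $\psi\in H^1(Y;\Z_p)$ defines a rank one local system $\C_\psi$ with holonomy $\zeta^{\psi}$. For a closed oriented $3$-manifold $Y$ there is a rational invariant $\sigma(Y,\psi)$, defined in~\cite{APS75,CG78}. It is additive under disjoint union, changes sign with the orientation, and vanishes when $\psi=0$. Whenever $\psi$ extends over a compact oriented $4$-manifold $Z$,
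\begin{equation}\label{eq:defect}
\sigma(\partial Z,\psi)=\sign_\psi Z-\sign Z.
\end{equation}
Here $\sign_\psi Z$ is the signature of the intersection form on $H_2(Z;\C_\psi)$. Classes coming from $\partial Z$ lie in the radical of this form. Applying~\eqref{eq:defect} to a $1$-handle attachment shows that $\sigma$ is additive under connected sum. The \emph{nullity} is $\eta(Y,\psi)=\dim H_1(Y;\C_\psi)$.

We need two computations. First let $L$ be a lens space with $|H_1(L)|=p$, and suppose that $\psi$ takes the value $\pm1$ on the core of one of its Heegaard solid tori. By \cite[Proposition~2.12]{APS75} there is a $q$ prime to $p$ such that
\[
\pm\sigma(L,\psi)=\frac2p\sum_{j=1}^{p-1}\cot\frac{\pi jq}{p}\cot\frac{\pi j}{p}\sin^2\frac{\pi j}{p}
=\frac1p\sum_{j=1}^{p-1}\cot\frac{\pi jq}{p}\sin\frac{2\pi j}{p}.
\]
By Eisenstein's formula the last expression equals $1-2q'/p$, where $0<q'<p$ and $qq'\equiv1\pmod p$. Hence
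\begin{equation}\label{eq:local}
|\sigma(L,\psi)|\leq1-\frac2p.
\end{equation}

Next let $J\subset S^3$ be a knot, let $n\geq1$ and $0<k<p$, and let $\varphi_k$ be the class on the surgered manifold $S^3_{pn}(J)$ that takes the value $k$ on the meridian of $J$. Then
\begin{equation}\label{eq:surgery}
\sigma\bigl(S^3_{pn}(J),\varphi_k\bigr)=\sigma_J(\zeta^k)-1+\frac{2nk(p-k)}{p},\qquad \eta\bigl(S^3_{pn}(J),\varphi_k\bigr)=0.
\end{equation}
Here $\sigma_J$ is the Tristram--Levine signature, normalised so that the left-handed trefoil has $\sigma_J(-1)=2$. The first formula is the surgery formula of Casson and Gordon \cite[Lemma~3.1]{CG78}, in the form given in \cite[Theorem~6.7]{CF08}. The second holds because an Alexander polynomial has no root of prime order.

\subsection{Reidemeister torsion}\label{sec:torsion}

Let $Y$ be a compact connected oriented $3$-manifold whose boundary is empty or a union of tori. A representation $\rho$ of $\pi_1Y$ with vanishing twisted homology is called \emph{acyclic}. It has a torsion $\tau(Y,\rho)$, defined up to factors $\pm\det\rho(\gamma)$, and we write $\doteq$ for equality up to such factors. We normalise so that a circle $\gamma$ has torsion $\det(\rho(\gamma)-1)^{-1}$.

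The \emph{span} of a non-zero Laurent polynomial is the difference between its largest and smallest exponents, and $\deg(P/R)=\spn P-\spn R$. Let $\F\subset\C$ be a number field and $\alpha:\pi_1Y\to GL(d,\F)$ a representation. For $y\in H^1(Y;\Z)$ we write $z^y\alpha$ for the representation $\gamma\mapsto z^{y(\gamma)}\alpha(\gamma)$. We use the following facts. The first two are the usual gluing formula and the computation of torsion from a $2$-dimensional spine; see~\cite{Tur01}.

\begin{enumerate}
\item[(T1)] Let $E$ be the exterior of a link $K_1\cup\dots\cup K_t\subset M$. If $\rho$ is acyclic on $M$ and each $\det(\rho(K_i)-1)$ is non-zero, then $\rho$ is acyclic on $E$ and
\[\tau(E,\rho)\doteq\tau(M,\rho)\prod_i\det(\rho(K_i)-1).\]
\item[(T2)] Suppose $\partial Y\neq\emptyset$ and $y(\gamma)\neq0$, and put $R(z)=\det(z^{y(\gamma)}\alpha(\gamma)-1)$. There is $P\in\F[z^{\pm1}]$ with the following property. Let $z$ be an indeterminate, or a non-zero number with $R(z)\neq0$. Then $z^y\alpha$ is acyclic exactly when $P(z)\neq0$, and in that case $\tau(Y,z^y\alpha)\doteq P(z)/R(z)$.
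\item[(T3)] If $y\neq0$ and $z^y\alpha$ is acyclic over $\F(z)$, then $\deg\tau(Y,z^y\alpha)\leq d\,\nz{y}$ \cite[Theorem~1.1]{FK06}.
\item[(T4)] If $M$ is irreducible and $\nz{y}>0$, there is a representation $\alpha$ with finite image for which $z^y\alpha$ is acyclic and $\deg\tau(M,z^y\alpha)=d\,\nz{y}$ \cite{FV15,FN15}. Having finite image, it can be defined over a number field.
\end{enumerate}

\section{Counting sheets and singular curves}\label{sec:counting}

Let $X$ be a non-empty reduced representative of $x$. Suppose that it has $c$ sheets of total genus $g$, and that it has $s$ straight and $t$ twisted singular curves. Put $\eta=\eta(M,\varphi)$ and $h_i=\dim H_i(\uX;\C_\varphi)$.

\begin{lem}\label{lem:count}
The following hold.
\begin{enumerate}
\item $c-s\leq h_2\leq1+\eta$.
\item $\displaystyle t+2g+\sum_{K\ \mathrm{straight}}(k_K-2)=2(c-s)-\chi(\uX)\leq2+2\eta-\chi(\uX)$.
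\item If $\beta x\neq0$ then $h_1\leq1+2\eta-\chi(\uX)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every sheet can be pushed into $W$. So $\varphi$ vanishes on the sheets, and therefore on the straight curves. If $K$ is twisted, then $\uX$ meets $\partial V_K$ in a single essential curve of weight one. A curve on $\partial V_K$ that crosses it once has $\varphi$-value $\pm1$ and is homologous in $V_K$ to a multiple of $K$. Hence $\varphi(K)\neq0$, and $K$ has no twisted homology. The sequence of the pair $(\uX,\Sing\uX)$ now reads
\begin{equation}\label{eq:pair}
0\to H_2(\uX;\C_\varphi)\to\C^c\to\C^s,
\end{equation}
so $h_2\geq c-s$. Next consider the exact sequence
\[
H_3(M,N;\C_\varphi)\to H_2(N;\C_\varphi)\to H_2(M;\C_\varphi).
\]
The first group is $H_3(W,\partial W;\C)\cong\C$, because $W$ is connected and $\varphi$ vanishes on it. The last has dimension $\eta$ by Poincar\'e duality. This proves (1).

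The sheets have $t+\sum k_K$ boundary circles in all, so $\chi(\uX)=2c-2g-t-\sum k_K$. Rearranging and applying (1) gives (2).

For (3), let $N'$ be a component of $N$. The local system is trivialised over $W$, so $\partial N'$ defines a class in $H_2(N';\C_\varphi)$. Each sheet $F\subset N'$ appears twice in $\partial N'$, with opposite orientations, and the two trivialisations differ by $\zeta^{\pm w_F}$. The $F$-coordinate of this class in~\eqref{eq:pair} is therefore a non-zero multiple of $1-\zeta^{w_F}$. So every component of $N$ contributes at least one to $h_2$. It contributes one to $h_0$ if $\varphi$ vanishes on it, and nothing otherwise.

Suppose that $\varphi$ vanished on all of $N$. The class in $H^1(N,\partial N;\Z_p)$ dual to $X^u$ would then come from $H^0(\partial N;\Z_p)$. It would lift to an integral class, and so would $\varphi$, contrary to $\beta x\neq0$. Therefore $h_0\leq h_2-1$, and
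\[
h_1=h_0+h_2-\chi(\uX)\leq2h_2-1-\chi(\uX)\leq1+2\eta-\chi(\uX).\qedhere
\]
\end{proof}

\section{The signature bound}\label{sec:signature}

We keep the notation of Section~\ref{sec:counting}. Let $DN=\partial(N\times[1,2])$ be the double of $N$. Let $\psi\in H^1(DN;\Z_p)$ be dual to $X^u\times\{2\}$, the copy of $X^u$ in one half of the double.

\subsection{The double of a regular neighbourhood}

\begin{lem}\label{lem:double}
$|\sigma(DN,\psi)|\leq t\,(1-2/p)$.
\end{lem}

\begin{proof}
Cut $N$ along the annuli $\partial F\times I$ and attach a $2$-handle $D^2\times I$ to both copies of each annulus. A product $F\times I$ becomes $\hat F\times I$, where $\hat F$ is closed. A solid torus $V_K$ becomes a manifold $\hat V_K$. If $K$ is straight, $\hat V_K$ is $S^3$ with $k_K$ open balls removed. If $K$ is twisted, it is a lens space $L_K$ of order $p$ with one open ball removed.

Adding the cores of the handles to the pieces of $\uX$, with their weights, gives a mod $p$ cycle $\hat X$. Let $Y$ be the disjoint union of the doubles of the manifolds $\hat F\times I$ and $\hat V_K$. Give it the class $\psi$ dual to the copy of $\hat X$ in one half.

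We first compute $\sigma(Y,\psi)$. The double of $\hat F\times I$ is $\hat F\times S^1$, with $\psi$ pulled back from $S^1$. A reflection of $\hat F$ preserves $\psi$ and reverses the orientation, so this component contributes zero. If $K$ is straight, the double of $\hat V_K$ is a connected sum of copies of $S^1\times S^2$. The class $\psi$ extends over a $4$-dimensional $1$-handlebody, so this component also contributes zero.

If $K$ is twisted, the double is $L_K\mathbin{\#}-L_K$, and $\psi$ vanishes on the second summand. A curve on $\partial V_K$ that crosses $\uX$ once is isotopic to the core of the Heegaard solid torus of $L_K$ complementary to $V_K$. So $\psi$ takes the value $\pm1$ on this core, and~\eqref{eq:local} applies. Altogether $|\sigma(Y,\psi)|\leq t(1-2/p)$.

It remains to compare $Y$ with $DN$. The $2$-handles double to solid tori $D^2\times S^1\subset Y$, two for each boundary circle of a sheet. Form $U$ from $Y\times[0,1]$ by identifying the two solid tori of each pair in $Y\times\{1\}$. This is an oriented cobordism from $Y$ to $DN$. Each solid torus meets $\hat X$ in one meridian disc of weight $w_F$, and the identifications match these discs. So $\hat X\times[0,1]$ defines a relative mod $p$ cycle in $U$, whose dual class restricts to $\psi$ at both ends.

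Exchanging the two halves of every double is an orientation reversing involution of $U$, so $\sign U=0$. The identified solid tori have no twisted homology, because $w_F\not\equiv0\pmod p$. By the Mayer--Vietoris sequence, $H_2(U;\C_\psi)$ comes from the boundary component $Y\times\{0\}$, so $\sign_\psi U=0$. Now~\eqref{eq:defect} gives $|\sigma(DN,\psi)|=|\sigma(Y,\psi)|$.
\end{proof}

\subsection{Removing the folded surface from a product}

\begin{lem}\label{lem:product}
$|\sigma(M,\varphi)|\leq h_1+|\sigma(DN,\psi)|$.
\end{lem}

\begin{proof}
Let $Z$ be $M\times[0,3]$ with the interior of $N\times[1,2]$ removed. Then $X^u\times[2,3]$ is a relative mod $p$ cycle in $Z$. Its dual class, again written $\psi$, restricts to $\varphi$ on $M\times\{3\}$, to zero on $M\times\{0\}$, and to the given class on $DN$. By~\eqref{eq:defect},
\[
|\sigma(M,\varphi)|\leq|\sigma(DN,\psi)|+|\sign_\psi Z|+|\sign Z|.
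\]
The untwisted intersection form of $Z$ is pulled back from that of $M\times[0,3]$, which vanishes. So $\sign Z=0$.

Put $Z_-=M\times[0,1]$. The image of $H_2(Z_-;\C_\psi)$ in $H_2(Z;\C_\psi)$ comes from the boundary, so it lies in the radical. The rank of the twisted form is therefore at most the dimension of $H_2(Z,Z_-;\C_\psi)$. By excision and duality,
\[
H_2(Z,Z_-;\C_\psi)\cong H_2(M,W;\C_\varphi)\cong H_2(N,\partial N;\C_\varphi)\cong H^1(N;\C_\varphi).
\]
This space has dimension $h_1$, so $|\sign_\psi Z|\leq h_1$.
\end{proof}

\subsection{The inequality}

\begin{thm}\label{thm:signature}
Let $x\in H_2(M;\Z_p)$ satisfy $\beta x\neq0$, and let $\varphi$ be its dual. Then
\[
\np{x}\ \geq\ \frac{p}{2(p-1)}\bigl(|\sigma(M,\varphi)|+1\bigr)-2\eta(M,\varphi)-2.
\]
If $M$ is a rational homology sphere, the same lower bound holds for $-\chi_p(x)$.
\end{thm}

\begin{proof}
Let $X$ be any reduced representative of $x$. Lemmas~\ref{lem:product}, \ref{lem:double} and~\ref{lem:count} give
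\begin{equation}\label{eq:chain}
|\sigma(M,\varphi)|+1\ \leq\ (h_1+1)+\Bigl(1-\frac2p\Bigr)t\ \leq\ \Bigl(2-\frac2p\Bigr)\bigl(2+2\eta-\chi(\uX)\bigr).
\end{equation}
For the first statement choose $X$ as in Lemma~\ref{lem:quoted}(1), so that $-\chi(\uX)\leq\np{x}$.

For the second choose $X$ attaining $\chi_p(x)$. A closed oriented surface in a rational homology sphere separates, so no sheet is a sphere. By Lemma~\ref{lem:quoted}(2) every disc sheet is attached to a twisted curve, and so has weight one. Thus all sheets of positive Euler characteristic have weight one, and $\chi_p(x)=\chi(X^u)\leq\chi(\uX)$.
\end{proof}

\section{The lens spaces $L(pn,1)$}\label{sec:lens}

Let $n\geq1$. Regard $L(pn,1)$ as a circle bundle over $S^2$, with fibre $h$. For $0<k<p$ let $x_k$ be dual to the class $\varphi_k$ with $\varphi_k(h)=k$. These are all the non-zero classes, and $x_k=kx_1$.

\subsection{Horizontal folded surfaces}

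\begin{lem}\label{lem:horizontal}
The class $x_k$ has a reduced representative $X_k$ with one sheet, of weight one, and $nk$ twisted singular curves, such that $\chi(X_k)=k(2-nk)$. Moreover $\varphi_k(\beta x_k)\equiv\pm nk^2\pmod p$.
\end{lem}

\begin{proof}
Let $E$ be the exterior of $nk$ fibres. It is a circle bundle over a sphere with $nk$ holes. With suitable coherent orientations, $H_1(E;\Z)$ is generated by $h$ and the meridians $\mu_i$, subject to the single relation $\sum_i\mu_i=pn\,h$. So there is a class $y\in H^1(E;\Z)$ with $y(h)=k$ and $y(\mu_i)=p$ for all $i$.

Since $y$ is primitive and $y(h)\neq0$, it is dual to a connected surface $F$ transverse to the fibres. This surface is non-separating and covers the base $k$ times, so $\chi(F)=k(2-nk)$. As $k$ is prime to $p$, it meets each boundary torus in a single curve, which winds $p$ times along the removed fibre. Extending $F$ radially to the removed fibres gives $X_k$. The singular curves are $nk$ coherently oriented fibres, so $\beta x_k=\pm nk\,h$.
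\end{proof}

\subsection{The maximal Euler characteristic}

\begin{thm}\label{thm:lens}
For every odd prime $p$ and every $n\geq1$,
\[
\max\bigl\{\chi_p(x):0\neq x\in H_2(L(pn,1);\Z_p)\bigr\}=2-n.
\]
The maximum is attained only at $\pm x_1$, and $\np{x_1}=\max(n-2,0)$. Every reduced surface attaining it is a sphere with $n$ holes, of weight one, attached to $n$ twisted curves. More generally,
\[
k(2-nk)\ \leq\ \chi_p(x_k)\ \leq\ 2-\frac{nk(p-k)}{p-1}.
\]
\end{thm}

\begin{proof}
The lower bound for $\chi_p(x_k)$ is Lemma~\ref{lem:horizontal}. Up to orientation $L(pn,1)$ is $pn$-surgery on the unknot, and $h$ is the meridian. By~\eqref{eq:surgery} we have $\eta=0$ and $|\sigma|+1=2nk(p-k)/p$. Theorem~\ref{thm:signature} gives the upper bound.

For $k=1$ both bounds equal $2-n$, and reversing orientations gives the same value for $x_{p-1}=-x_1$. For $1<k<p-1$ we have $k(p-k)>p-1$, so $\chi_p(x_k)<2-n$. The value of the norm follows from Lemma~\ref{lem:quoted}(3).

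Suppose $X$ attains the maximum. Then $\chi(\uX)=\chi(X^u)=2-n$ and equality holds throughout~\eqref{eq:chain}. Since $1-2/p>0$, this forces $t=n$. Lemma~\ref{lem:count}(2) now gives $g=0$, $\sum(k_K-2)=0$ and $c-s=1$. As $k_K\geq3$ for every straight curve, $s=0$ and $c=1$. The single sheet meets a twisted curve, so it has weight one.
\end{proof}

The first statement of Theorem~\ref{thm:lens} is \cite[Conjecture~4.22]{Hob26}. Its case $p=3$ is the main theorem of that paper.

\subsection{Surgery on knots}

\begin{cor}\label{cor:knots}
Let $J\subset S^3$ be a knot of genus $g(J)$, and let $x\in H_2(S^3_{pn}(J);\Z_p)$ be dual to $\varphi_1$. Then
\[
n-2+\frac{p}{2(p-1)}\,\sigma_J(\zeta)\ \leq\ -\chi_p(x)\ \leq\ n-2+2g(J).
\]
If $g(J)=1$ and $\sigma_J(\zeta)=2$, then $\np{x}=n$. For each $p$ this determines the norm of a non-zero class in infinitely many hyperbolic $3$-manifolds.
\end{cor}

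\begin{proof}
The lower bound follows from Theorem~\ref{thm:signature} and~\eqref{eq:surgery}. For the upper bound, choose a fibred solid torus in $L(pn,1)$ that meets $X_1$ in a meridian disc. Replacing it by the exterior of $J$ gives $S^3_{pn}(J)$. Replacing the disc by a minimal genus Seifert surface gives a reduced representative of $x$ with Euler characteristic $2-n-2g(J)$.

If $g(J)=1$ and $\sigma_J(\zeta)=2$, the lower bound exceeds $n-1$ and the upper bound is $n$. So $-\chi_p(x)=n$, and $\np{x}=n$ by Lemma~\ref{lem:quoted}(3).

The twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&m\end{smallmatrix}\right)$ has genus one, and has $\sigma_J(\zeta)=2$ as soon as $m|1-\zeta|^2>1$. It is hyperbolic for $m\geq2$, and hence so are all but finitely many of its surgeries.
\end{proof}

\section{Large primes}\label{sec:large}

We now study classes whose norm stays bounded as $p$ grows. Lemma~\ref{lem:count} bounds the number of sheets and singular curves independently of $p$. This lets us multiply the class by a scalar that makes all weights and holonomies small compared with $p$.

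\subsection{Rectifying a folded surface}

Fix integers $B,\eta_0\geq0$ and put $D=B+2+2\eta_0$.

\begin{lem}\label{lem:rectify}
Let $Q>2D$ be an integer and let $p>Q^{3D+1}$. Suppose that $x\neq0$, that $\np{x}\leq B$ and that $\eta(M,\varphi)\leq\eta_0$. Then there are
\begin{itemize}
\item a link $K_1\cup\dots\cup K_t\subset M$, with $0\leq t\leq D$ and exterior $E$,
\item integers $u,b_1,\dots,b_t$, with $0<u<p/Q$ and $0<|b_i|<p/Q$, and
\item a class $y'\in H^1(E;\Z)$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item $b_i\equiv u\varphi(K_i)$ and $\sum_ib_i\equiv u\varphi(\beta x)\pmod p$.
\item $y'$ reduces to $u\varphi|_E$ modulo $p$, and $\nz{y'}\leq u\np{x}$.
\item If $t>0$, then $y'(\gamma)=u$ for some loop $\gamma$ in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X$ as in Lemma~\ref{lem:quoted}(1), and let the $K_i$ be its twisted curves. Since $-\chi(\uX)\leq B$, Lemma~\ref{lem:count} gives $t\leq D$, $s\leq D$, $k_K\leq D+2$ and $c\leq s+1+\eta_0\leq2D$.

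Consider the vector whose entries are $1$, the $t$ residues $\varphi(K_i)$ and the $c$ weights $w_F$. It has at most $3D+1$ entries. Divide it by $p$ and regard it as a point of a torus. Cut the torus into at most $Q^{3D+1}$ half-open boxes of side $1/Q$. Two of the $p$ multiples of the point lie in the same box. Their difference, after a change of sign if necessary, gives an integer $u$ with $0<u<p/Q$, and integers
\[
b_i\equiv u\varphi(K_i),\qquad w'_F\equiv uw_F\pmod p
\]
of absolute value less than $p/Q$. We saw in Section~\ref{sec:counting} that $\varphi$ is non-zero on twisted curves and zero on straight ones. So $b_i\neq0$, and (1) follows from $\beta x=[\Sing X]$.

If $\chi(F)<0$ then $w_F\leq B$, and if $F$ meets a twisted curve then $w_F=1$. In either case $uw_F<p/2$, and so $w'_F=uw_F$. At a straight curve $K$, the sum of the $w'_F$ over the $k_K$ incident boundary circles is divisible by $p$. Its absolute value is less than $(D+2)p/Q<p$, so it is zero.

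Take $|w'_F|$ parallel copies of each sheet, oriented according to the sign of $w'_F$. At a straight curve, half of the incident copies induce each orientation. Using a non-crossing matching, we can join them in oppositely oriented pairs by disjoint annuli in $V_K$. The result is a properly embedded oriented surface $S\subset E$. Let $y'$ be its dual class, which reduces to $u\varphi|_E$.

No sheet meeting a straight curve is a disc. So the pieces that have been joined have non-positive Euler characteristic, and
\[
\chi_-(S)=\sum_F|w'_F|\max(0,-\chi(F))=u\,\chi_-(X^u)=u\np{x}.
\]
This proves (2). For (3), take a suitably oriented curve on $\partial V_{K_1}$ that crosses $\uX$ once.
\end{proof}

\subsection{The torsion bound}

In addition to $B$ and $\eta_0$, fix a number field $\F\subset\C$, a finite subgroup $G<GL(d,\F)$, and non-zero $P_0,R_0\in\F[z^{\pm1}]$.

\begin{prop}\label{prop:torsion}
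Let $Q$ be sufficiently large in terms of these data, and let $p$ be sufficiently large in terms of the data and $Q$. Let $M$ and $x$ be as in Lemma~\ref{lem:rectify}. Suppose there is a homomorphism $\alpha:\pi_1M\to G$ such that, for every $j\not\equiv0\pmod p$, the representation $\zeta^{j\varphi}\alpha$ is acyclic and
\[
\tau(M,\zeta^{j\varphi}\alpha)\doteq P_0(\zeta^j)/R_0(\zeta^j).
\]
If the link given by Lemma~\ref{lem:rectify} is non-empty, then
\[
\np{x}\ \geq\ \frac1d\deg(P_0/R_0)+\frac1u\sum_{i=1}^t|b_i|.
\]
\end{prop}

\begin{proof}
Take $p$ so large that it does not divide $|G|$ and that the cyclotomic polynomial $\Phi_p$ is irreducible over $\F$. Then $\det(\zeta^bA-1)\neq0$ whenever $A\in G$ and $b\not\equiv0\pmod p$. By (T1) the representation $\zeta^{y'}\alpha=\zeta^{u\varphi}\alpha$ is acyclic on $E$.

Apply (T2) to $y'$ and the loop $\gamma$. We obtain $R(z)=\det(z^u\alpha(\gamma)-1)$, which has span $du$ and does not vanish at $\zeta$, and a polynomial $P$ with $P(\zeta)\neq0$. By (T3),
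\begin{equation}\label{eq:FK}
\spn P-du=\deg(P/R)\leq d\,\nz{y'}\leq du\np{x}.
\end{equation}
Define
\[
A_1(z)=P(z)\,R_0(z^u),\qquad A_2(z)=P_0(z^u)\,R(z)\prod_{i=1}^t\det\bigl(z^{b_i}\alpha(K_i)-1\bigr).
\]
The formula in (T1) says that $A_1(\zeta)=\varepsilon\zeta^eA_2(\zeta)$ for some $\varepsilon\in\F^\times$ and $e\in\Z$. The spans of $A_1$ and $A_2$ are at most $Cp/Q$, where $C$ depends only on the fixed data. Take $Q>4C$, so that both spans are less than $p/4$.

Modulo $z^p-1$, the polynomial $A_1-\varepsilon z^eA_2$ is a constant multiple of $\Phi_p=1+z+\dots+z^{p-1}$. Its exponents occupy at most $p/2+2<p$ residue classes, so the constant is zero. The exponents of $A_1$ and of $z^eA_2$ therefore give the same subset of $\Z_p$. A Laurent polynomial of span less than $p/2$ has span equal to the length of the shortest arc of $\Z_p$ containing its exponents. Hence $\spn A_1=\spn A_2$, that is,
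\[
\spn P-du=u\deg(P_0/R_0)+d\sum_i|b_i|.
\]
Combining this with~\eqref{eq:FK} proves the proposition.
\end{proof}

\subsection{Recovering the Thurston norm}

\begin{thm}\label{thm:thurston}
Let $M$ be irreducible and let $y\in H_2(M;\Z)$. For all sufficiently large primes $p$, the reduction $x$ of $y$ modulo $p$ satisfies $\np{x}=\nz{y}$.
\end{thm}

\begin{proof}
An oriented surface is a $\Z_p$-folded surface, so $\np{x}\leq\nz{y}$. We may therefore assume that $B=\nz{y}$ is positive, and then $x\neq0$ for large $p$. We identify $y$ with its dual in $H^1(M;\Z)$. Let $\eta_0$ be the size of a finite generating set of $\pi_1M$, so that $\eta(M,\varphi)\leq\eta_0$ for every $p$.

Choose $\alpha$ by (T4). The torsion $\tau(M,z^y\alpha)$ is an alternating product of finitely many non-zero minors of the boundary maps. Write it as $P_0/R_0$, where $P_0$ and $R_0$ are products of these minors. For large $p$ no primitive $p$-th root of unity is a zero of any of the minors. So the hypothesis of Proposition~\ref{prop:torsion} holds, with $\deg(P_0/R_0)=d\nz{y}$.

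If $t>0$, the proposition gives $\np{x}>\nz{y}$, which is impossible. So $t=0$, and $y'\in H^1(M;\Z)$ is congruent to $uy$ modulo $p$. Write $y'-uy=pv$. Then
\[
p\nz{v}\leq\nz{y'}+u\nz{y}\leq2uB<p.
\]
The Thurston norm of an integral class is an integer, so $\nz{v}=0$. It follows that $u\nz{y}=\nz{y'}\leq u\np{x}$.
\end{proof}

\subsection{The other classes of $L(pn,1)$}

\begin{thm}\label{thm:quadratic}
Fix $n,k\geq1$ with $nk\geq2$. For all sufficiently large primes $p$, the class $x_k\in H_2(L(pn,1);\Z_p)$ satisfies
\[
\np{x_k}=k(nk-2).
\]
In particular, if $n\geq2$ and $p$ is large then $\np{2x_1}>2\np{x_1}$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:horizontal} gives $\np{x_k}\leq B$, where $B=k(nk-2)$. The torsion of $L(pn,1)$ at a character sending $h$ to $\omega\neq1$ is $(\omega-1)^{-2}$. So Proposition~\ref{prop:torsion} applies with $\eta_0=0$, the trivial representation $\alpha$, $P_0=1$ and $R_0=(z^k-1)^2$. None of these data depends on $p$. We also take $Q>D+nk^2$.

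The link in Lemma~\ref{lem:rectify} is non-empty, since $u\varphi_k$ is not the reduction of an integral class. By Lemmas~\ref{lem:rectify} and~\ref{lem:horizontal}, we have $\sum b_i\equiv\pm unk^2\pmod p$. The two sides differ by less than $(D+nk^2)p/Q<p$, so they are equal. Hence $\sum|b_i|\geq unk^2$, and the proposition gives $\np{x_k}\geq nk^2-2k$.

For the last statement, $\np{x_2}=4n-4$ and $\np{x_1}=n-2$.
\end{proof}

\begin{rem}
We do not know whether $\chi_p(x_k)=k(2-nk)$ for all $p$ and all $k<p/2$. Theorem~\ref{thm:lens} proves this for $k=1$ and every $p$. Theorem~\ref{thm:quadratic} treats each fixed pair $(n,k)$, but only for large $p$.
\end{rem}

\section{Canonical $\Z_p$-folded surfaces}\label{sec:canonical}

Triangulations in this section are generalised ones, built by pairing the faces of tetrahedra.

\subsection{A linear model}

Let $\mathcal T$ be a triangulation of $M$ with a $\Z_p$-valued $1$-cocycle. On each tetrahedron choose labels $a_v\in\Z_p$ for the four corners whose differences are the values of the cocycle. Map the tetrahedron affinely to $\C$ by sending $v$ to $\zeta^{a_v}$. These maps agree on common faces up to multiplication by powers of $\zeta$. So the preimages of the $p$-pointed star
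\[
\Lambda=\{z\in\C:z^p\in(-\infty,0]\}
\]
fit together. Since $p$ is odd, the image of an edge never contains $0$, and we obtain a $\Z_p$-folded surface dual to the cocycle.

An edge whose value has least absolute residue $m$ meets this surface in $|m|$ points. A triangle meets the singular locus exactly when the residues on its boundary sum to $\pm p$. A tetrahedron meets the surface either in normal discs, or in $p$ discs joined along an arc. These are the pieces used in \cite[Section~5.1]{Hob26}. If $\mathcal T$ has one vertex, then each class $\varphi$ is represented by a unique cocycle, and our surface is the \emph{canonical surface} $S_\varphi(\mathcal T)$ defined there, up to normal isotopy.

Call a triangle \emph{null} if the cocycle vanishes on its three edges. Call the pair consisting of $\mathcal T$ and the cocycle \emph{null-connected} if the edges of the null triangles connect all the vertices.

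\subsection{Realising reduced surfaces}

\begin{lem}\label{lem:cells}
For every reduced $X$ there is a null-connected triangulation of $M$ whose associated folded surface is $X^u$, up to isotopy.
\end{lem}

\begin{proof}
We build $N$ from convex cells. For a sheet $F$ use $F\times I_F$, where $I_F$ is the chord from $1$ to $\zeta^{w_F}$. It crosses $\Lambda$ in $w_F$ points, because $w_F<p/2$.

For a straight curve $K$ whose incident weights are $w_1,\dots,w_k$ in cyclic order, let $\Pi_K$ be the polygon with vertices $\zeta^{w_1+\dots+w_i}$, and put $\omega_K=1$. It contains $0$ in its interior, again because the weights are less than $p/2$. For a twisted curve let $\Pi_K$ be the regular polygon on all the powers of $\zeta$, and let $\omega_K$ be the power of $\zeta$ by which the sheets rotate along $K$. In both cases use the solid torus
\[
\Pi_K\times[0,1]\big/\,(z,1)\sim(\omega_Kz,0).
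\]
The sides of $\Pi_K$ sweep out annuli, one for each incident boundary circle of a sheet. Glue these to the annuli $\partial F\times I_F$, identifying a side with $I_F$ by a rotation. This is possible because the sheets are coherently oriented along $K$. The result is a regular neighbourhood $N$ of $\uX$.

Cut each solid torus into three prisms over $\Pi_K$. This triangulates the boundary of each sheet. Extend it to a simplicial triangulation of the sheet in which the boundary is a full subcomplex, and cut $F\times I_F$ into the corresponding triangular prisms. Now $N$ is a union of convex cells, each with distinct vertices. All the vertices lie in $\partial N$, and $\partial N$ is simplicially triangulated. Extend this triangulation over $W$.

Order all the vertices. Triangulate the cells of $N$ by induction on dimension, coning each cell from its first vertex. This adds no vertices and gives a triangulation of $M$.

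Map each cell of $N$ to $\C$ by projecting to $I_F$ or $\Pi_K$, and map each tetrahedron of $W$ to $1$. These maps are affine on tetrahedra, send vertices to powers of $\zeta$, and agree on common faces up to powers of $\zeta$. So they define a cocycle, and they are the maps of its linear model. The preimage of $\Lambda$ consists of $w_F$ parallel copies of each sheet $F$, meeting $p$ at a time along the singular curves. This is $X^u$. Finally $W$ is connected and contains every vertex, and all its triangles are null.
\end{proof}

To reduce the number of vertices we use the arch construction from the proof of \cite[Theorem~1.1.13]{Mat07}. We describe it in full because we need to follow the cocycle through it.

\begin{lem}\label{lem:arch}
Suppose a null-connected triangulation of $M$ has more than one vertex. Then there is a null-connected triangulation with one vertex fewer, whose cocycle represents the same class and whose associated folded surface is homeomorphic to the original one.
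\end{lem}

\begin{proof}
There is a null triangle with corners $v_1,v_2,v_3$ such that $v_1$ and $v_2$ are distinct vertices. Consider the dual $2$-skeleton. It is a special polyhedron whose complement consists of one open ball for each vertex. The cocycle is a mod $p$ cycle carried by its $2$-cells. The triangle is dual to an edge along which three walls meet, all with coefficient zero. These separate the balls $U_1,U_2,U_3$ dual to $v_1,v_2,v_3$.

Work in a small neighbourhood of a point of this edge. Remove a small disc from the wall between $U_1$ and $U_3$, and another from the wall between $U_2$ and $U_3$. Join the two holes by an unknotted tube running through $U_3$. Close the gap beneath the tube with a disc, whose boundary runs along the tube and the two walls and crosses the edge once.

The tube joins the distinct balls $U_1$ and $U_2$ into one ball. Removing the tube and the new disc from $U_3$ leaves a ball. The two punctured walls belong to distinct $2$-cells, since $v_1\neq v_2$. Each of them, slit from its hole to the edge, is a disc, and the slit tube joins them into a single disc. So the new polyhedron is again special, with one more true vertex and one complementary ball fewer. It is dual to a triangulation of $M$ with one vertex fewer.

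Give the new and the altered $2$-cells coefficient zero. The mod $p$ cycle is then unchanged, so it defines a cocycle in the same class. The new triangulation is obtained by opening the null triangle and inserting one tetrahedron, on which the cocycle vanishes. Every old tetrahedron keeps its cocycle values, and every other face pairing is unchanged. So the folded surface is built from the same pieces, glued in the same way. Null triangles remain null, so the new triangulation is null-connected.
\end{proof}

\begin{thm}\label{thm:realise}
Let $X$ be a reduced representative of $x\in H_2(M;\Z_p)$, and let $\varphi$ be dual to $x$. There is a one-vertex triangulation $\mathcal T$ of $M$ such that $S_\varphi(\mathcal T)$ is homeomorphic to $X^u$.
\end{thm}

\begin{proof}
Start with the triangulation of Lemma~\ref{lem:cells}, and apply Lemma~\ref{lem:arch} until one vertex remains.
\end{proof}

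\begin{cor}\label{cor:canonical}
Let $\mathcal T$ range over the one-vertex triangulations of $M$. For every class $x$ with dual $\varphi$,
\[
\np{x}=\min_{\mathcal T}\chi_-\bigl(S_\varphi(\mathcal T)\bigr).
\]
If $M$ is irreducible, then also
\[
\chi_p(x)=\max_{\mathcal T}\chi\bigl(S_\varphi(\mathcal T)\bigr).
\]
\end{cor}

\begin{proof}
Each canonical surface represents $x$, so $\np{x}\leq\chi_-(S_\varphi(\mathcal T))$. For irreducible $M$, the inequality $\chi(S_\varphi(\mathcal T))\leq\chi_p(x)$ is \cite[Corollary~5.3]{Hob26}. Equality is attained in both cases, by applying Theorem~\ref{thm:realise} to the surfaces of Lemma~\ref{lem:quoted}(1) and (2).
\end{proof}

The second formula of Corollary~\ref{cor:canonical} is \cite[Conjecture~5.4]{Hob26}. It shows that $\chi_p$ is the best bound on the Euler characteristic of canonical surfaces that depends only on the manifold and the class.

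\end{document}
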